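\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A direct proof of the bi-Pfaffian formula for\\
coalescing and annihilating random walks on the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coalescing and annihilating random walks on the ring $\Z_N$.
Povolotsky, Tribe and Zaboronski showed that their correlation functions
remain a linear combination of two Pfaffians if they have this form
initially. We give a short proof that uses no Markov duality. Each of the
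two Pfaffians by itself solves the linear equations for the correlation
functions, and this can be checked one bond at a time by a calculation with
four numbers. We also give a short verification of the initial condition for
inhomogeneous Bernoulli measures.
\end{abstract}

\section{Introduction}

Particles that diffuse and react on contact, by annihilation
$A+A\to\emptyset$ or by coalescence $A+A\to A$, are basic examples in
non-equilibrium statistical physics and in the theory of interacting Markov
processes. Their mean-field description goes back to Smoluchowski
\cite{Smol}. In low dimensions it fails, and on the line the density decays
as $t^{-1/2}$ instead of $t^{-1}$ \cite{BG}.

In one dimension much more than the density can be computed. Lushnikov
\cite{Lush} reduced annihilating walks to free fermions, and interval methods
led to all equal-time correlation functions of the Brownian models
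\cite{bA,MbA}. Tribe and Zaboronski \cite{TZ} proved by Markov duality that,
under the maximal entrance law, these models are Pfaffian point processes.
Garrod, Poplavskyi, Tribe and Zaboronski \cite{GPTZ} carried the method over
to coalescing and annihilating random walks (CARW) on $\Z$, where both
reactions occur, for all deterministic and Bernoulli initial conditions. For
pure coalescence on the line, \'Sniady \cite{Sn1,Sn2} found a combinatorial
proof, which combines a graphical duality with a sign-reversing involution.

On a ring, the fermionic description of annihilating walks splits into a
periodic and an antiperiodic sector \cite{Sch}, and Wick-type factorizations
were found for particular initial states in \cite{SSS}. Recently Povolotsky,
Tribe and Zaboronski \cite{PTZ} obtained all equal-time correlation functions
of CARW on $\Z_N$ as linear combinations of two Pfaffians. Their proof, the
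only one we know of, starts from two complementary families of duality
functions, constructed as in \cite{PPTWZ}. The expectations of these
functions obey coupled boundary value problems in $2n$ variables,
$n=1,2,\dots$. The problems are split into two sectors and solved by
Pfaffians, using induction on $n$. It then remains to pass from duality
functions to correlation functions at time $t$, and in the opposite direction
at time $0$.

We show that these steps can be omitted. The correlation functions satisfy a
single finite system of linear differential equations, and we substitute the
Pfaffians directly into it. This system is set aside in \cite{PTZ} because of
its size. However, one bond couples the correlation functions only in groups
of four, and the substitution can be checked for each bond separately. Beyond
row operations, all we need about Pfaffians is that two equal neighboring
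arguments cancel. This rule, together with the product rule for derivatives,
is also what makes Pfaffians solve the dual equations in \cite{TZ,GPTZ}, and
we borrow the idea from there. The formula for the kernels is that of
\cite{GPTZ,PTZ}. Our contribution is the direct verification, which also
shows that the two Pfaffians need not be treated together.

Section \ref{sec:model} defines the model and states the results. Section
\ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Section
\ref{sec:initial}, which that proof does not use, deals with the initial
conditions.

\section{Model, results and discussion}\label{sec:model}

Let $N\geq2$ and $\cL=\Z_N=\{1,\dots,N\}$. Fix $r,l\geq0$ with $r+l=1$, fix
$\theta\in[0,1]$, and put
\[
\kappa=1+\theta .
\]
CARW is the Markov process $\eta_t\in\{0,1\}^{\cL}$ in which each particle
jumps to the right at rate $r$ and to the left at rate $l$. A particle that
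lands on another one annihilates with it with probability $\theta$, and
coalesces with it otherwise. For $b\in\Z_N$, call the ordered pair of sites
$(b-1,b)$ the \emph{bond} $b$. The transitions at each bond are
\begin{equation}\label{eq:rates}
10\xrightarrow{r}01,\quad 01\xrightarrow{l}10,\quad
11\xrightarrow{r(1-\theta)}01,\quad 11\xrightarrow{l(1-\theta)}10,\quad
11\xrightarrow{\theta}00 .
\end{equation}
We index the correlation functions by sets of sites:
\[
\rho_t(I)=\E\prod_{i\in I}\eta_t(i),\qquad I\subset\cL .
\]
We write $\eta[x,y)=\sum_{i=x}^{y-1}\eta(i)$ and
$|\eta|=\sum_{i\in\cL}\eta(i)$, and we use the convention $0^0=1$.

The Pfaffian of a skew-symmetric $2n\times2n$ matrix is
\[
\Pf A=\Pf(A_{pq};\,p<q)
=\sum_{\pi}(-1)^{\mathrm{cr}(\pi)}\prod_{\{p<q\}\in\pi}A_{pq},
\]
where $\pi$ runs over the pairings of $\{1,\dots,2n\}$ and
$\mathrm{cr}(\pi)$ counts crossings. The empty Pfaffian is $1$. Recall that
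$\Pf(MAM^{T})=\det M\,\Pf A$.

A \emph{scalar kernel of sign} $\eps=\pm1$ is a real function $K$ on the
strip $\{(x,y)\in\Z^2: x\leq y\leq x+N\}$ such that
\begin{equation}\label{eq:BC}
K(x,x)=1,\qquad K(x,y)=\eps K(y,x+N).
\end{equation}
Its values at $1\leq x<y\leq N$, one for each unordered pair of distinct
residues modulo $N$, can be chosen freely and determine the rest. The
associated matrix kernel $\bK$ is the skew-symmetric $2N\times2N$ matrix
whose $2\times2$ blocks are given by
\begin{equation}\label{eq:derived}
\begin{aligned}
\bK(i,j)&=\frac1\kappa
\begin{pmatrix}
K(i,j)&-\nabla_2K(i,j)\\
-\nabla_1K(i,j)&\nabla_1\nabla_2K(i,j)
\end{pmatrix},\qquad 1\leq i<j\leq N,\\
\bK_{12}(i,i)&=-\frac1\kappa\,\nabla_2K(i,i),\qquad 1\leq i\leq N.
\end{aligned}
\end{equation}
Here and below
\[
\nabla f(x)=f(x+1)-f(x),\qquad \Delta f(x)=rf(x-1)+lf(x+1)-f(x),
\]
and a subscript on an operator selects the variable. We abbreviate
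\[
P_K(I)=\Pf\bK|_{I\times I},\qquad I\subset\cL .
\]

The following is Theorem 1 of \cite{PTZ}, together with the degenerate cases
of Remark 1 there.

\begin{thm}\label{thm:main}
Let $\eta_t$ be CARW on $\Z_N$ with an arbitrary initial distribution, and
let $\Phi=\E(-\theta)^{|\eta_0|}$. There are unique families $K^{+}_t$ and
$K^{-}_t$, $t\geq0$, of scalar kernels of signs $+1$ and $-1$ such that, for
$1\leq x<y\leq N$,
\begin{align}
\frac{d}{dt}K^{\pm}_t(x,y)&=(\Delta_1+\Delta_2)K^{\pm}_t(x,y),
\label{eq:heat}\\
K^{\pm}_0(x,y)&=\frac{\E\bigl[(-\theta)^{\eta_0[x,y)}
\pm(-\theta)^{|\eta_0|-\eta_0[x,y)}\bigr]}{1\pm\Phi}.
\label{eq:IC}
\end{align}
If the bi-Pfaffian formula
\begin{equation}\label{eq:biPf}
\rho_t(I)=\frac{1+\Phi}{2}\,P_{K^{+}_t}(I)
+\frac{1-\Phi}{2}\,P_{K^{-}_t}(I)\qquad\text{for all }I\subset\cL
\end{equation}
holds at $t=0$, then it holds for all $t\geq0$. When $\Phi=\pm1$, the kernel
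whose coefficient in \eqref{eq:biPf} vanishes is omitted throughout.
\end{thm}

The main examples are supplied by the next statement, which for
$\Phi\neq\pm1$ is Lemma 1 of \cite{PTZ}.

\begin{lem}\label{lem:Bernoulli}
If the variables $\eta_0(i)$, $i\in\cL$, are independent, then
\eqref{eq:biPf} holds at $t=0$. In particular, it holds for every
deterministic initial configuration.
\end{lem}

\begin{rem}
The particular weights $(1\pm\Phi)/2$ and initial values \eqref{eq:IC} play
no part in our proof of Theorem \ref{thm:main}. The same argument applies to
any finite linear combination of Pfaffians $P_K$. Remark \ref{rem:forced}
explains why, with one kernel of each sign, the choice made in the theorem is
the only possible one. An explicit Fourier solution of \eqref{eq:heat} is
given in \cite[Section 5]{PTZ}; we shall not need it.
\end{rem}

\section{Bond equations and correlation functions}\label{sec:proof}

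\subsection{Equations for the correlation functions}

Let $(i,j)=(b-1,b)$ be a bond. Under its transitions \eqref{eq:rates}, the
mean rates of change of $\eta(i)$, $\eta(j)$ and $\eta(i)\eta(j)$ are,
respectively,
\[
-r\eta(i)+l\bigl(\eta(j)-\kappa\eta(i)\eta(j)\bigr),\qquad
-l\eta(j)+r\bigl(\eta(i)-\kappa\eta(i)\eta(j)\bigr),\qquad
-\eta(i)\eta(j).
\]
For example, in the state $11$ the site $i$ is vacated at rate
$r(1-\theta)+\theta=r+l\theta$. Other sites are not affected. The Kolmogorov
equation therefore reads
\begin{equation}\label{eq:system}
\frac{d}{dt}\rho_t=\sum_{b\in\Z_N}G_b\rho_t ,
\end{equation}
where, for $J\subset\cL\setminus\{i,j\}$ and with $Ji$ standing for
$J\cup\{i\}$ and so on,
\begin{equation}\label{eq:G}
\begin{aligned}
G_b\rho(J)&=0,\\
G_b\rho(Ji)&=-r\rho(Ji)+l\bigl(\rho(Jj)-\kappa\rho(Jij)\bigr),\\
G_b\rho(Jj)&=-l\rho(Jj)+r\bigl(\rho(Ji)-\kappa\rho(Jij)\bigr),\\
G_b\rho(Jij)&=-\rho(Jij).
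\end{aligned}
\end{equation}

\subsection{Pfaffian solutions}

Given any bilinear form $B$ on a vector space, put
\[
[u_1,\dots,u_{2n}]=\Pf\bigl(B(u_p,u_q);\,p<q\bigr).
\]
This bracket is linear in each argument, because each index occurs once in
each pairing. Moreover, equal neighbors cancel:
\begin{equation}\label{eq:cancel}
[U,u,u,V]=B(u,u)\,[U,V]
\end{equation}
for any lists of vectors $U,V$ of even total length. Indeed, let the two
copies of $u$ be in positions $p$ and $p+1$, and subtract row and column $p$
from row and column $p+1$. The only entry left in column $p+1$ is $B(u,u)$,
in row $p$, and the pair $\{p,p+1\}$ crosses no other pair.

For a scalar kernel $K$ we use the form on $\R^{N+1}$ with
$B(e_x,e_y)=K(x,y)$ for $1\leq x\leq y\leq N+1$. (The values for $x>y$ never
occur and may be set to zero.) Then $B(e_x,e_x)=1$, and the definition
\eqref{eq:derived} says, entry by entry, that for $I=\{i_1<\dots<i_n\}$
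\begin{equation}\label{eq:bracket}
P_K(I)=\kappa^{-n}\,
[\,e_{i_1},\,e_{i_1}-e_{i_1+1},\,\dots,\,e_{i_n},\,e_{i_n}-e_{i_n+1}\,].
\end{equation}

\begin{lem}\label{lem:key}
If $K_t$ is a family of scalar kernels of sign $\eps$ that solves
\eqref{eq:heat}, then $P_{K_t}$ solves \eqref{eq:system}.
\end{lem}

\begin{proof}
\emph{Splitting into bonds.} For a scalar kernel $K$ and $b\in\Z_N$ put
\[
\delta_bK(x,y)=\mathbf{1}_{x\equiv b}\,\Delta_1K(x,y)
+\mathbf{1}_{y\equiv b}\,\Delta_2K(x,y),\qquad x<y<x+N,
\]
with congruences modulo $N$, and put $\delta_bK=0$ on the edges of the strip.
The map $(x,y)\mapsto(y,x+N)$ interchanges the two terms and multiplies them
by $\eps$. Hence $K+s\,\delta_bK$ is a scalar kernel of sign $\eps$ for every
real $s$. Let $D_b$ denote the derivative at $K$ in the direction
$\delta_bK$. Equation \eqref{eq:heat} says that
$\frac{d}{dt}K_t=\sum_b\delta_bK_t$, so by the chain rule it is enough to
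prove
\begin{equation}\label{eq:local}
D_bP_K=G_bP_K\qquad\text{for all $K$ and $b$}.
\end{equation}

\emph{All bonds are equivalent.} Let $\tilde K(x,y)=K(x+1,y+1)$. By
\eqref{eq:BC} and \eqref{eq:derived}, we have $\tilde\bK(N,N)=\bK(1,1)$ and,
for $i,j<N$,
\[
\tilde\bK(i,j)=\bK(i+1,j+1),\qquad
\tilde\bK(i,N)=\eps\,\bK(1,i+1)^{T}=-\eps\,\bK(i+1,1).
\]
Thus $\tilde\bK$ is obtained from $\bK$ by moving the first pair of rows and
columns to the end and multiplying this pair by $-\eps$. Neither operation
changes a Pfaffian, so
\begin{equation}\label{eq:rotation}
P_{\tilde K}(I)=P_K(I+1),
\end{equation}
where $I+1$ is taken modulo $N$. Consequently \eqref{eq:local} for
$(\tilde K,b)$ is the same statement as \eqref{eq:local} for $(K,b+1)$. We
may therefore take $b=2$, the bond between the sites $1$ and $2$.

\emph{The calculation at one bond.} Fix $J\subset\{3,\dots,N\}$, and let $W$
be the list of vectors that \eqref{eq:bracket} attaches to $J$. It involves
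only $e_3,\dots,e_{N+1}$. Put
\[
F=\kappa^{-|J|}[W],\qquad
F_{xy}=\kappa^{-|J|}[e_x,e_y,W],\qquad 1\leq x<y\leq3 .
\]
Expanding the arguments $e_1-e_2$ and $e_2-e_3$ in \eqref{eq:bracket} and
cancelling equal neighbors, we get
\begin{equation}\label{eq:four}
\begin{aligned}
P_K(J)&=F, & \kappa P_K(J1)&=F-F_{12},\\
\kappa P_K(J2)&=F-F_{23},\qquad &
\kappa^2P_K(J12)&=F-F_{12}-F_{23}+F_{13}.
\end{aligned}
\end{equation}

Among the labels $1,\dots,N+1$, only $2$ is congruent to $2$ modulo $N$. So
$D_2B(e_x,e_y)=0$ if $x,y\neq2$, while
\[
D_2B(e_1,e_2)=B(e_1,d),\qquad D_2B(e_2,e_y)=B(d,e_y)\quad(3\leq y\leq N+1),
\]
where $d=re_1+le_3-e_2$. It follows that $D_2$ kills $F$ and $F_{13}$, and
acts on $F_{12}$ and $F_{23}$ by replacing their single argument $e_2$ by
$d$. By \eqref{eq:cancel},
\[
D_2F_{12}=rF+lF_{13}-F_{12},\qquad D_2F_{23}=rF_{13}+lF-F_{23}.
\]
Differentiating \eqref{eq:four} and using $r+l=1$, we find
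\begin{align*}
D_2P_K(J)&=0,\\
\kappa D_2P_K(J1)&=-r(F-F_{12})+l(F_{12}-F_{13}),\\
\kappa D_2P_K(J2)&=-l(F-F_{23})+r(F_{23}-F_{13}),\\
\kappa^2D_2P_K(J12)&=-(F-F_{12}-F_{23}+F_{13}).
\end{align*}
These are the four lines of \eqref{eq:G}, because \eqref{eq:four} gives
\[
F_{12}-F_{13}=\kappa P_K(J2)-\kappa^2P_K(J12),\qquad
F_{23}-F_{13}=\kappa P_K(J1)-\kappa^2P_K(J12).
\]
This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \eqref{eq:BC}, equation \eqref{eq:heat} is a finite inhomogeneous
linear system for the values $K^{\pm}_t(x,y)$, $1\leq x<y\leq N$. So the
kernels exist and are unique. By Lemma \ref{lem:key}, both sides of
\eqref{eq:biPf} solve the finite linear system \eqref{eq:system}. They agree
at $t=0$, and hence for all $t\geq0$.
\end{proof}

\begin{rem}
Since \eqref{eq:local} holds for each bond separately, each bond may have its
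own rates $r_b,l_b\geq0$, as is allowed on $\Z$ in \cite{GPTZ}. Indeed, one
multiplies \eqref{eq:local}, written for the normalized rates, by $r_b+l_b$.
Theorem \ref{thm:main} then holds with
$\Delta f(x)=r_xf(x-1)+l_xf(x+1)-(r_x+l_x)f(x)$.
\end{rem}

\section{Initial conditions}\label{sec:initial}

As in \cite{PTZ}, Lemma \ref{lem:Bernoulli} rests on the following identity.
It is proved there with Berezin integrals. The same paper announces an
inductive proof, which we have not seen and which may coincide with the one
below.

\begin{lem}\label{lem:identity}
Let $\alpha+\beta=1$ and let $z_1,\dots,z_{2n}$ be nonzero real numbers. Then
\[
\Pf\Bigl(\alpha\frac{z_q}{z_p}+\beta\frac{z_p}{z_q};\ p<q\Bigr)
=\alpha\,\frac{z_2z_4\cdots z_{2n}}{z_1z_3\cdots z_{2n-1}}
+\beta\,\frac{z_1z_3\cdots z_{2n-1}}{z_2z_4\cdots z_{2n}} .
\]
\end{lem}

\begin{proof}
The cases $n\leq1$ are clear, so let $n\geq2$. The left side is the bracket
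of the vectors $(1/z_p,z_p)\in\R^2$ for the form
$B(u,v)=\alpha u_1v_2+\beta u_2v_1$. By \eqref{eq:cancel} and induction on
$n$, the two sides agree at $z_2=z_1$ and at $z_2=z_3$. After multiplication
by $z_2$, both are affine functions of $z_2^2$. Hence they agree whenever
$z_1^2\neq z_3^2$, and in general by continuity.
\end{proof}

For $A=\{a_1<\dots<a_k\}\subset\cL$ put
$Q_K(A)=[e_{a_1},e_{a_1+1},\dots,e_{a_k},e_{a_k+1}]$. Expanding all the
differences in \eqref{eq:bracket} and using \eqref{eq:cancel} gives
\begin{equation}\label{eq:expand}
\kappa^{|I|}P_K(I)=\sum_{A\subset I}(-1)^{|A|}Q_K(A).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:Bernoulli}]
Let $p_i=\E\eta_0(i)$ and $m_i=\E(-\theta)^{\eta_0(i)}=1-\kappa p_i$, so that
$\Phi=m_1\cdots m_N$. We may assume that no $m_i$ vanishes, since both sides
of \eqref{eq:biPf} are continuous in $(p_i)$ near any point where $\Phi=0$.
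Put $g_x=m_1\cdots m_{x-1}$, $\alpha=1/(1\pm\Phi)$ and
$\beta=\pm\Phi/(1\pm\Phi)$. By independence,
\[
K^{\pm}_0(x,y)=\alpha\frac{g_y}{g_x}+\beta\frac{g_x}{g_y}
\]
for $1\leq x\leq y\leq N$. This extends to $y=N+1$ by \eqref{eq:BC}, because
$g_1=1$ and $g_{N+1}=\Phi$. Lemma \ref{lem:identity} now gives
$Q_{K_0^{\pm}}(A)=\alpha\prod_{i\in A}m_i+\beta\prod_{i\in A}m_i^{-1}$, and
\eqref{eq:expand} becomes
\[
(1\pm\Phi)\,P_{K_0^{\pm}}(I)
=\prod_{i\in I}p_i\pm\Phi\prod_{i\in I}\frac{1-m_i^{-1}}{\kappa}.
\]
If $\Phi\neq\pm1$, the average over the two signs is
$\prod_{i\in I}p_i=\rho_0(I)$, as required. If $|\Phi|=1$, then every $m_i$
equals $1$ or $-1$. The two products then coincide, and the one remaining
Pfaffian equals $\rho_0(I)$.
\end{proof}

\begin{rem}\label{rem:forced}
Suppose only that $\rho_0=c_+P_{K^+}+c_-P_{K^-}$ for some numbers $c_\pm$ and
some scalar kernels $K^\pm$ of signs $\pm1$. M\"obius inversion of
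\eqref{eq:expand} gives $Q_K(A)=\sum_{I\subset A}(-\kappa)^{|I|}P_K(I)$, and
$Q_K(\{x,\dots,y-1\})=K(x,y)$ by \eqref{eq:cancel}. Since
$(-\theta)^{\eta(i)}=1-\kappa\eta(i)$, we obtain
\[
\E(-\theta)^{\eta_0[x,y)}=c_+K^+(x,y)+c_-K^-(x,y)
\]
for $1\leq x\leq y\leq N+1$. By \eqref{eq:rotation} this holds on the whole
strip, with $\eta_0$ extended periodically. Adding and subtracting the
equations at $(x,y)$ and $(y,x+N)$ shows that $2c_\pm K^\pm(x,y)$ is the
numerator in \eqref{eq:IC}, and the case $x=y$ gives $c_\pm=(1\pm\Phi)/2$. So
the hypothesis of Theorem \ref{thm:main} holds as soon as $\rho_0$ has any
representation of this form.
\end{rem}

\end{document}
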